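\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Regularity of extremal time-periodic solutions]{Regularity of extremal time-periodic solutions to the Gelfand and MEMS problems in the physical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we study the extremal solution of the time-periodic problem $u_t-\Delta u=\lambda(af(u)+g)$ in a smooth bounded domain of $\R^n$, where $a(x,t)$ and $g(x,t)$ are smooth and $f$ is convex. This problem has no variational structure, and the stability inequality behind the elliptic theory is not available at fixed times.

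We prove that the extremal solution is bounded when $n\le3$ and $f$ is superlinear, with no upper restriction on the growth of $f$. For MEMS type nonlinearities we exclude touchdown when $n\le2$, which is the optimal dimension for the class considered. If $a$ depends on time, we assume that $f^{1/q}$ is convex for some $q>1$, as it is for all the model nonlinearities.

In contrast with the stationary problem, the regularity of the data is essential. We construct bounded, uniformly positive, discontinuous coefficients $a$ for which the extremal solution is singular, for $f(u)=e^u$ in every dimension $n\ge3$ and for $f(u)=(1-u)^{-p}$ in every dimension $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting and earlier work}
The subject of this paper is the time-periodic problem
\begin{equation}\label{problem}
\left\{
\begin{alignedat}{2}
u_t-\Delta u&=\lambda\big(a(x,t)f(u)+g(x,t)\big)\quad&&\text{in }Q:=\Omega\times\T,\\
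u&=0&&\text{on }\partial\Omega\times\T,
\end{alignedat}
\right.
\end{equation}
where $\Omega\subset\R^n$ is a smooth bounded domain, $\T=\R/T\mathbb Z$ for some $T>0$, and $\lambda>0$. Unless otherwise stated, $a$ and $g$ belong to $C^\infty(\overline Q)$, with $a>0$ and $g\ge0$. The nonlinearity $f\in C^2([0,s^*))$ is always positive, nondecreasing, and convex. It is either of \emph{Gelfand type},
\begin{equation}\label{gelfand}
s^*=+\infty\quad\text{and}\quad\lim_{s\to+\infty}f(s)/s=+\infty,
\end{equation}
or of \emph{MEMS type},
\begin{equation}\label{mems}
s^*=1\quad\text{and}\quad\int_0^1f^r\,ds=+\infty\ \text{ for some }r\ge1.
\end{equation}
We call a solution \emph{regular} if it belongs to $W^{2,1}_p(Q)$ for all $p<\infty$ and $0\le u\le\max u<s^*$. For smooth data, regular solutions are classical.

When $f(u)=e^u$ and $n=3$, problem \eqref{problem} describes thermal explosion under periodic conditions, a topic of the applied literature \cite{Nov}. For instance, an oscillating wall temperature leads to $a=e^h$, where $h$ is the periodic caloric function with those boundary values. When $f(u)=(1-u)^{-2}$ and $n=2$, it describes a strongly damped membrane in a microelectromechanical system (MEMS) driven by a periodic voltage. See \cite{EGG} for constant voltages, and \cite{GT} for a periodically forced mass--spring model.

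Monotone iteration (see the Appendix) provides a parameter $\lambda^*\in(0,+\infty)$ such that:
\begin{itemize}
\item for $0<\lambda<\lambda^*$, problem \eqref{problem} has a smallest regular solution $u_\lambda$, which increases with $\lambda$;
\item for $\lambda>\lambda^*$, it has no regular solution.
\end{itemize}
The limit $u^*$ of $u_\lambda$ as $\lambda\uparrow\lambda^*$ is the \emph{extremal solution}. The question is whether $u^*$ is regular. If it is not, the periodic regime ends by reaching an infinite temperature, or by touchdown of the membrane.

When $a$ and $g$ do not depend on time, neither does $u_\lambda$, and the question is classical. After the work of Joseph and Lundgren \cite{JL} in the ball, Crandall and Rabinowitz \cite{CR} proved that $u^*$ is bounded for $f(u)=e^u$ when $n\le9$. Brezis \cite{Brezis} asked about general convex nonlinearities. Nedev \cite{Nedev} settled the dimensions $n\le3$, and Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} reached the optimal dimension $9$; see also the survey \cite{Cabre}. For MEMS type nonlinearities, powers were treated by Mignot and Puel \cite{MP}. Bruera and Cabr\'e \cite{BC} proved regularity for nonintegrable $f$ when $n\le2$, and up to dimension $6$ under a Crandall--Rabinowitz type condition.

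The results in general domains all rest on the stability inequality
\begin{equation}\label{stability}
\int_\Omega\lambda af'(u_\lambda)\xi^2\,dx\le\int_\Omega|\nabla\xi|^2\,dx\qquad\text{for all }\xi\in C^\infty_c(\Omega).
\end{equation}
A variant of it survives the addition of a stationary drift \cite{CG}. In the periodic problem, however, stability gives \eqref{stability} only after averaging $af'(u_\lambda)$ over a period. The average does not detect singularities of short duration. This is a real concern, since for $3\le n\le9$ the equation $u_t-\Delta u=\lambda e^u$ has solutions which blow up in finite time and then continue as weak solutions \cite{FP}.

The closest works on periodic solutions are those of Esteban \cite{Esteban}, Hirano and Mizoguchi \cite{HM}, H\'uska \cite{Huska}, and Quittner \cite{Quittner}. Their a priori bounds require $f$ to grow at most like a Sobolev subcritical power. We are not aware of any result on the regularity of $u^*$ under periodic forcing for $e^u$ in dimension $3$, or for $(1-u)^{-2}$ in dimension $2$.

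Here we settle both cases, within large classes of nonlinearities. The answer is affirmative for smooth forcing and negative for bounded measurable forcing. For Gelfand type nonlinearities and smooth forcing we do not determine the optimal dimension, and thus we leave the following question.

\begin{itemize}
\item[] {\bf Open problem.} Is $u^*$ bounded when $4\le n\le9$ and the forcing is smooth?
\end{itemize}

\subsection{Explicit singular solutions}\label{sub:explicit}
Stationary examples give upper limits on the dimension. Let $\Omega=B_1$, $a\equiv1$, and $g\equiv0$. For $f(u)=e^u$ and $n\ge10$ one has $u^*=-2\log|x|$. For $f(u)=(1-u)^{-p}$ one has $u^*=1-|x|^{2/(1+p)}$ whenever
\begin{equation}\label{Np}
n\ge2+\frac{4p}{1+p}+4\sqrt{\frac p{1+p}};
\end{equation}
see \cite{JL,MP} and \cite[Section 1.2]{BC}. Every $n\ge3$ satisfies \eqref{Np} if $p>0$ is small.

Time dependence allows for a second kind of singularity, located at a single point of space-time. For the exponential it looks like $u=-\log(|x|^2+|t|)$. The following two computations are only heuristic, but they explain our dimensions. First, $e^{u(\cdot,0)}=|x|^{-2}$ is integrable when $n\ge3$, and then the singularity need not destroy stability. Second, $e^uu_t^2=(|x|^2+|t|)^{-3}$ is not integrable in space-time when $n\le4$. We will bound a quantity of this form when the forcing is smooth, with a weight which costs one dimension near $\partial\Omega$.

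\subsection{Main results}
Our regularity theorems assume that
\begin{equation}\label{hyp}
\text{either $a$ does not depend on $t$,\quad or $f^{1/q}$ is convex for some $q>1$.}
\end{equation}
In the first case the forcing acts through $g$, and nothing more is asked of $f$. The second is the Crandall--Rabinowitz type bound $ff''\ge(1-1/q)(f')^2$. It holds for $e^u$, for $(1+u)^p$ with $p>1$, and for $(1-u)^{-p}$ with $p>0$.

\begin{theorem}\label{thm:gelfand}
Let $\Omega\subset\R^n$ be a smooth bounded domain, let $f$ be of Gelfand type, and assume \eqref{hyp}.

Then, for $n\le3$, we have
\[
\sup_{0<\lambda<\lambda^*}\|u_\lambda\|_{L^\infty(Q)}<+\infty.
\]
In particular, $u^*$ is a classical solution of \eqref{problem} with $\lambda=\lambda^*$.
\end{theorem}

\begin{theorem}\label{thm:mems}
Let $\Omega\subset\R^n$ be a smooth bounded domain, let $f$ be of MEMS type, and assume \eqref{hyp}.

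Then, for $n\le2$, we have
\[
\sup_{0<\lambda<\lambda^*}\|u_\lambda\|_{L^\infty(Q)}<1.
\]
In particular, $u^*$ is a classical solution of \eqref{problem} with $\lambda=\lambda^*$.
\end{theorem}

By \eqref{Np}, the dimension in Theorem~\ref{thm:mems} is optimal for the class \eqref{mems}.

\begin{remark}
Let $w$ solve the initial-boundary value problem for the equation in \eqref{problem}, with zero initial datum. By comparison, $w(\cdot,t+T)\ge w(\cdot,t)$. Hence $w$ stays away from $s^*$ for all times exactly when a regular periodic solution exists. Under the hypotheses of either theorem, this happens if and only if $\lambda\le\lambda^*$.
\end{remark}

In the stationary problem with the model nonlinearities, the weight $a$ may be merely bounded and measurable without changing the critical dimension. Our last result shows that this is far from true in the periodic problem.

\begin{theorem}\label{thm:example}
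Let $\Omega=B_1\subset\R^n$ and $g\equiv0$. Assume that either $f(u)=e^u$ and $n\ge3$, or $f(u)=(1-u)^{-p}$ with $p>0$ and $n\ge2$.

Then, there exist $T>0$ and a measurable $T$-periodic coefficient $a$, bounded above and below by positive constants, such that
\[
\sup_{0<\lambda<\lambda^*}\|u_\lambda\|_{L^\infty(Q)}=s^*.
\]
\end{theorem}

\subsection{Structure of the proofs}
We write $d(x)=\dist(x,\partial\Omega)$ and $F(s)=\int_0^sf$. Constants $c$ and $C$ are positive and independent of $\lambda$. The linearized operator at $u=u_\lambda$ and its adjoint are
\[
L=\partial_t-\Delta-\lambda af'(u)\qquad\text{and}\qquad L^*=-\partial_t-\Delta-\lambda af'(u).
\]
We use the stability of $u_\lambda$ in the following form, proved in the Appendix.

\begin{lemma}\label{lem:adjoint}
For each $\lambda\in(0,\lambda^*)$ there exist a constant $c_\lambda>0$ and a function $\psi$, belonging to $W^{2,1}_p(Q)$ for all $p<\infty$ and vanishing on $\partial\Omega\times\T$, such that
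\begin{equation}\label{adjoint}
L^*\psi=c_\lambda,\qquad\iint_Q\psi=1,\qquad\psi\ge c\,d\quad\text{in }Q.
\end{equation}
Moreover, $\lambda\mapsto u_\lambda$ is continuous from $(0,\lambda^*)$ to $C(\overline Q)$.
\end{lemma}

Let
\[
D(v,w):=f(v)-f(w)-f'(w)(v-w)\ge0.
\]
Our basic estimate comes from pairing $\psi$ with a second difference of $u$ in time. It holds in all dimensions, and we prove it at once.

\begin{proposition}\label{prop:basic}
Assume \eqref{hyp}. Let $u=u_\lambda$, and let $\psi$ be as in Lemma~\ref{lem:adjoint}.

Then, for every $h\in\R$,
\begin{equation}\label{basic}
\iint_QD\big(u(x,t+h),u(x,t)\big)\,\psi(x,t)\,dx\,dt\le Ch^2.
\end{equation}
\end{proposition}

\begin{proof}
Superscripts $\pm$ denote evaluation at time $t\pm h$. The function $z=u^++u^--2u$ has zero integral in $Q$. Thus $\iint_Q\psi Lz=c_\lambda\iint_Qz=0$. Setting $\delta_\pm=a^\pm/a-1$, we compute
\[
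\lambda^{-1}Lz=a\sum_\pm\Big\{(1+\delta_\pm)f(u^\pm)-f(u)-f'(u)(u^\pm-u)\Big\}+g^++g^--2g.
\]
We have $|g^++g^--2g|\le Ch^2$. If $a$ does not depend on $t$, the braces equal $D(u^\pm,u)$, and \eqref{basic} follows.

Assume now that $H=f^{1/q}$ is convex, and let $2\theta=\min a/\max a$. Then $\delta_\pm\in[2\theta-1,C]$. For $s=H(v)/H(w)$, the convexity of $H$ gives
\[
f(w)+f'(w)(v-w)\le f(w)\big(1+q(s-1)\big).
\]
Hence, for $\delta\ge2\theta-1$,
\begin{align*}
(1+\delta)f(v)-f(w)&-f'(w)(v-w)-\theta D(v,w)\\
&\ge f(w)\Big\{(1-\theta+\delta)s^q-(1-\theta)\big(1+q(s-1)\big)\Big\}\ge m(\delta)f(w),
\end{align*}
where the minimum over $s\ge0$ is
\[
m(\delta)=(1-\theta)(q-1)\Big\{1-\Big(\frac{1-\theta}{1-\theta+\delta}\Big)^{1/(q-1)}\Big\}.
\]
Since $m(0)=0$ and $m'(0)=1$, we have $m(\delta_\pm)\ge\delta_\pm-C\delta_\pm^2$. Also $|\delta_++\delta_-|+\delta_\pm^2\le Ch^2$. Therefore
\[
\iint_QD(u^+,u)\psi\le Ch^2\iint_Q\big(1+f(u)\big)\psi.
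\]
To bound the last integral, note that
\[
0\le c_\lambda\iint_Qu=\iint_Q\psi Lu=\lambda\iint_Q\big\{g-a\big(uf'(u)-f(u)\big)\big\}\psi.
\]
From $sH'(s)\ge H(s)-H(0)$ we get $sf'-f\ge(q-1)f-qH(0)f^{1-1/q}\ge cf-C$. Thus $\iint_Qf(u)\psi\le C$.
\end{proof}

The regularity theorems are proved by contradiction, rescaling $u_\lambda$ at a maximum point. The main step, in Section~\ref{sec:frozen}, shows that the supremum in time of the rescaled limit satisfies the \emph{elliptic} stability inequality. Indeed, \eqref{basic} keeps the potential $f'(u)$ from decreasing much at earlier times. If it were unstable at one instant, $\psi$ would grow exponentially backwards in time, against \eqref{adjoint}.

Section~\ref{sec:gradient} gives a gradient bound, which keeps the maximum point far enough from $\partial\Omega$. In Section~\ref{sec:proofs} we rule out the limits. This is immediate for $n\le2$, and for $n=3$ it requires a Liouville theorem for stable subsolutions. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

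\section{Stability of blow-up limits through differences in time}\label{sec:frozen}

We extend $f$ by $f(0)$ to negative arguments, so that it remains convex and nondecreasing. The derivative of a convex function always means its left derivative.

Let $\lambda_k\uparrow\lambda^*$, and assume that $M_k:=\max u_{\lambda_k}=u_{\lambda_k}(x_k,t_k)\to s^*$. Given $\ell_k>0$, we set
\begin{equation}\label{scales}
\eps_k^2=\frac{\ell_k}{f(M_k)},\qquad d_k=d(x_k),\qquad\omega_k=\frac{\eps_k^{2-n}}{f(M_k)\,d_k}.
\end{equation}
For $y\in\Omega_k:=(\Omega-x_k)/\eps_k$, $\tau\in\R$, and $s\le0$, define
\[
U_k(y,\tau)=\frac{u_{\lambda_k}(x_k+\eps_ky,\,t_k+\eps_k^2\tau)-M_k}{\ell_k},\qquad f_k(s)=\frac{f(M_k+\ell_ks)}{f(M_k)}.
\]
Then $U_k\le0=U_k(0,0)$, $0<f_k\le1=f_k(0)$, and
\begin{equation}\label{rescaled}
\partial_\tau U_k-\Delta U_k=\lambda_ka_kf_k(U_k)+\lambda_kg_k/f(M_k),
\end{equation}
where $a_k$ and $g_k$ are $a$ and $g$ in the new variables. The right-hand side is uniformly bounded. We will choose $M_k$ and $\ell_k$ so that
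\begin{equation}\label{conditions}
\eps_k\to0,\qquad d_k\ge c\,\eps_k,\qquad\omega_k\to0,\qquad f_k'(0)\le C.
\end{equation}
Along a subsequence, $\lambda_ka(x_k,t_k)\to b>0$, and $f_k$ converges locally uniformly to a convex, nondecreasing, Lipschitz function $\phi$. Moreover, $\Omega_k$ converges to a domain $\Omega_\infty\ni0$, which is $\R^n$ if $d_k/\eps_k\to\infty$ and a half-space otherwise.

\begin{proposition}\label{prop:frozen}
Assume \eqref{hyp} and \eqref{conditions}. Suppose that $U_k\to U$ locally uniformly in $\Omega_\infty\times I$ for some open interval $I$, and let $v(y)=\sup_{\tau\in I}U(y,\tau)$.

Then,
\begin{equation}\label{limitstable}
b\int_{\Omega_\infty}\phi'(v)\xi^2\,dy\le\int_{\Omega_\infty}|\nabla\xi|^2\,dy\qquad\text{for all }\xi\in C^\infty_c(\Omega_\infty).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{limitstable} fails. The continuous nondecreasing functions
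\[
S_\sigma(s)=\frac{\phi(s)-\phi(s-\sigma)}\sigma
\]
increase to $\phi'(s)$ as $\sigma\downarrow0$. By monotone convergence, there exist $\sigma>0$ and $\tau_1,\dots,\tau_N\in I$ such that \eqref{limitstable} still fails with $\phi'(v)$ replaced by
\[
W_0(y)=\max_jS_\sigma\big(U(y,\tau_j)\big).
\]
Hence, in some ball $B\subset\subset\Omega_\infty$, the first Dirichlet eigenvalue of $-\Delta-bW_0$ is negative. We denote it by $-2\kappa$, and let $\chi>0$ be an eigenfunction. Constants below may depend on these choices, but not on $k$.

\smallskip
\emph{Step 1: the rescaled adjoint function.} Let $\psi_k$ be given by Lemma~\ref{lem:adjoint} for $\lambda=\lambda_k$, and set $\Psi_k(y,\tau)=\psi_k(x_k+\eps_ky,t_k+\eps_k^2\tau)/d_k$. By \eqref{adjoint}, for $k$ large,
\begin{equation}\label{Psi}
-\partial_\tau\Psi_k-\Delta\Psi_k\ge\lambda_ka_kf_k'(U_k)\Psi_k\quad\text{and}\quad\Psi_k\ge c\qquad\text{in }B\times\R.
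\end{equation}
Let $D_k$ be defined as $D$, with $f_k$ in place of $f$. If $J$ is an interval of length at most $T/\eps_k^2$, then \eqref{adjoint} and \eqref{basic} become
\begin{gather}
\int_J\int_B\Psi_k\le\eps_k^{-n-2}/d_k\le C\eps_k^{-n-3},\label{mass}\\
\int_J\int_BD_k\big(U_k(y,\tau+h),U_k(y,\tau)\big)\Psi_k(y,\tau)\,dy\,d\tau\le C\omega_kh^2\qquad\text{for all }h\in\R.\label{basick}
\end{gather}
Put $Y_k(\tau)=\int_B\Psi_k(y,\tau)\chi(y)\,dy$, so that $Y_k(0)\ge c$. By \eqref{mass}, there is $T_k\in[\eps_k^{-1},\eps_k^{-1}+1]$ with $Y_k(-T_k)\le C\eps_k^{-n-3}$. Since $\eps_k^2T_k\to0$, we have $\lambda_ka_k\to b$ uniformly in $B\times[-T_k,0]$.

\smallskip
\emph{Step 2: a lower bound for the potential at earlier times.} For $s,s'\le0$, convexity gives $f_k(s'-\sigma)\ge f_k(s)+f_k'(s)(s'-\sigma-s)$, that is,
\begin{equation}\label{secant}
f_k'(s)\ge\frac{f_k(s')-f_k(s'-\sigma)}\sigma-\frac{D_k(s',s)}\sigma.
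\end{equation}
We take $s=U_k(y,\tau)$ and $s'=U_k(y,\tau')$. If $r>0$ is small and $k$ is large, the first term on the right is at least $S_\sigma(U(y,\tau_j))-\kappa/(2b)$ whenever $y\in B$ and $|\tau'-\tau_j|\le r$. We average \eqref{secant} over these $\tau'$, and then take the maximum in $j$. Since $0\le f_k'\le C$, for $k$ large we obtain
\begin{equation}\label{potential}
\lambda_ka_kf_k'(U_k)\ge bW_0-\kappa-CE_k\qquad\text{in }B\times[-T_k,0],
\end{equation}
where, with $R=r+\max_j|\tau_j|$,
\[
E_k(y,\tau)=\int_{-R}^RD_k\big(U_k(y,\tau'),U_k(y,\tau)\big)\,d\tau'.
\]

Write $\tau'=\tau+h$. If $\tau\le0$ and $|\tau'|\le R$, then $h\ge-R$ and $\tau\in[-R-h,R-h]$. Thus, by Fubini's theorem and \eqref{basick},
\begin{equation}\label{error}
\int_{-\infty}^0e^{\kappa\tau}\int_BE_k\Psi_k\,dy\,d\tau\le C\omega_k\int_{-R}^\infty e^{\kappa(R-h)}h^2\,dh\le C\omega_k.
\end{equation}

\smallskip
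\emph{Step 3: conclusion.} We multiply the differential inequality in \eqref{Psi} by $\chi$ and integrate in $B$. Since $\Psi_k\ge0$ and the outer normal derivative of $\chi$ is nonpositive, $\int_B\chi\Delta\Psi_k\ge\int_B\Psi_k\Delta\chi$. Using \eqref{potential} and $\Delta\chi+bW_0\chi=2\kappa\chi$, we find
\[
-Y_k'\ge\kappa Y_k-C\int_BE_k\Psi_k\,dy\qquad\text{in }(-T_k,0).
\]
We multiply by $e^{\kappa\tau}$, integrate, and use \eqref{error}. This yields
\[
c\le Y_k(0)\le e^{-\kappa T_k}Y_k(-T_k)+C\omega_k\le Ce^{-\kappa/\eps_k}\eps_k^{-n-3}+C\omega_k.
\]
The right-hand side tends to zero, a contradiction.
\end{proof}

\section{Gradient estimates up to the boundary}\label{sec:gradient}

The next bound does not use stability. Its proof uses a $P$-function of the kind found in \cite{Modica}.

\begin{lemma}\label{lem:gradient}
Let $u=u_\lambda$, and let $M=\max u=u(x_0,t_0)$.

Then,
\[
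|\nabla u|\le C\sqrt{F(M)}\quad\text{in }Q,\qquad\text{and hence}\qquad d(x_0)\ge\frac{cM}{\sqrt{F(M)}}.
\]
\end{lemma}

\begin{proof}
Both types of nonlinearities satisfy $f(s)\ge c(1+s)$ in $[0,s^*)$, and so $M^2\le CF(M)$. Since $f\ge f(0)>0$, there is a constant $A$ such that
\[
\lambda(af(u)+g)\le Af(u)\qquad\text{and}\qquad\lambda\big(f(u)|\nabla a|+|\nabla g|\big)\le Af(u).
\]

We begin with the boundary. Let $\zeta$ solve $-\Delta\zeta=1$ in $\Omega$, with $\zeta=0$ on $\partial\Omega$. By Hopf's lemma, $|\nabla\zeta|\ge c$ where $\zeta$ is small. For $0\le s\le M$, set
\[
\Gamma(s)=\int_0^s\big(2F(M)-F\big)^{-1/2}.
\]
Then $\Gamma''=\frac12f\,(\Gamma')^3$ and $\Gamma\le M/\sqrt{F(M)}\le C$. We claim that $\Gamma(u)\le K\zeta$ for a large constant $K$. Otherwise, $\Gamma(u)-K\zeta$ has a positive maximum in $Q$. At this point $\zeta\le C/K$, and hence $\Gamma'(u)|\nabla u|=K|\nabla\zeta|\ge cK$. Thus
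\[
0\le(\partial_t-\Delta)\big(\Gamma(u)-K\zeta\big)\le\Gamma'(u)f(u)\big(A-\tfrac12c^2K^2\big),
\]
which is false for $K$ large. The claim gives $u\le K\sqrt{2F(M)}\,\zeta$, and therefore $|\nabla u|\le C\sqrt{F(M)}$ on $\partial\Omega\times\T$.

Next, for a new large constant $K$, let $\tilde f=f(u)+u$ and
\[
P=|\nabla u|^2+K\big(F(u)+u^2/2\big).
\]
Suppose that $P$ attains its maximum at a point of $Q$ where $\nabla u\ne0$. There, $2D^2u\,\nabla u=-K\tilde f\,\nabla u$, and so $|D^2u|\ge K\tilde f/2$. Consequently,
\begin{align*}
0\le(\partial_t-\Delta)P&=-2|D^2u|^2+2\nabla u\cdot\nabla(u_t-\Delta u)+K\tilde f\,(u_t-\Delta u)-K(f'(u)+1)|\nabla u|^2\\
&\le\big(A+KA-K^2/2\big)\tilde f^{\,2}+(2A-K)(f'(u)+1)|\nabla u|^2.
\end{align*}
This is again false for $K$ large. Hence the maximum is attained on $\partial\Omega\times\T$ or at a point where $\nabla u=0$. In both cases $P\le CF(M)$.
\end{proof}

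\section{Regularity through Liouville theorems}\label{sec:proofs}

In both proofs we assume, for contradiction, that $\max u_\lambda\to s^*$ as $\lambda\uparrow\lambda^*$. By the continuity in Lemma~\ref{lem:adjoint}, every value close enough to $s^*$ is the maximum of some $u_\lambda$. We are therefore free to choose the levels $M_k\uparrow s^*$ in Section~\ref{sec:frozen}. Once the uniform bounds are proved, the statements on $u^*$ follow from parabolic regularity theory.

\begin{proof}[Proof of Theorem~\ref{thm:mems}]
For $j\ge1$, define $s_j\uparrow1$ by $f(s_j)=2^jf(0)$. With $r$ as in \eqref{mems}, we claim that
\begin{equation}\label{good}
f'(s_j)\le2^{r+2}f'(s_{j-1})\qquad\text{for infinitely many }j.
\end{equation}
Otherwise $f'(s_j)\ge c\,2^{(r+2)j}$, and so $s_{j+1}-s_j\le f(s_j)/f'(s_j)\le C2^{-(r+1)j}$. This gives $\int_0^1f^r<\infty$, against \eqref{mems}.

Along the indices in \eqref{good}, we take $M_k=s_j$ and $\ell_k=s_j-s_{j-1}\to0$. Then $f_k(-1)=1/2$, and by convexity
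\[
f_k'(-1)\le\tfrac12\le f_k'(0)\le2^{r+2}f_k'(-1).
\]
Hence $f_k'(0)\le C$, and $\phi'\ge c$ in $(-1,0]$. Since $F(M_k)\le f(M_k)$, Lemma~\ref{lem:gradient} gives $d_k\ge cf(M_k)^{-1/2}$. Therefore, as $n\le2$,
\[
\eps_k\to0,\qquad d_k/\eps_k\ge c\,\ell_k^{-1/2}\to\infty,\qquad\omega_k\le Cf(M_k)^{-1/2}\to0.
\]
Thus \eqref{conditions} holds and $\Omega_\infty=\R^n$.

The functions $-U_k$ are nonnegative, vanish at $(0,0)$, and solve heat equations with uniformly bounded right-hand sides. By the parabolic Harnack inequality \cite{Lieberman}, they are locally uniformly bounded in $\R^n\times(-\infty,0)$. At scale $\sqrt s$, the same inequality gives $-U_k(0,-s)\le Cs$. By interior estimates, a subsequence of $U_k$ converges locally uniformly in $\R^n\times(-\infty,0)$.

The function $v$ of Proposition~\ref{prop:frozen} is lower semicontinuous and satisfies $v(0)=0$. Hence $\phi'(v)\ge c$ in a ball centered at the origin. For $n\le2$, there are test functions equal to $1$ in this ball with arbitrarily small Dirichlet energy. This contradicts \eqref{limitstable}.
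\end{proof}

In dimension $3$ we need the following lemma. We test the stability inequality with the nonlinearity times a cut-off function, as in \cite[Section 1.4]{BC}; see also \cite{Nedev}. The use of logarithmic cut-offs is as in \cite{BCN}.

\begin{lemma}\label{lem:liouville}
Let $n\le3$ and $b>0$, and let $\Omega_\infty\ni0$ be $\R^n$ or an open half-space. Let $\phi:(-\infty,0]\to[0,1]$ be convex, nondecreasing, and Lipschitz, with $\phi(0)=1$ and $\int_{-\infty}^0\phi\le1$. Let $v\le0$ be a Lipschitz function in $\Omega_\infty$ such that $v(0)=0$, $\phi(v)=0$ on $\partial\Omega_\infty$, and
\[
-\Delta v\le b\,\phi(v)\qquad\text{weakly in }\Omega_\infty.
\]

Then, inequality \eqref{limitstable} does not hold.
\end{lemma}

\begin{proof}
Set $z=\phi(v)$ and $W=\phi'(v)$. Assume that the form
\[
\mathcal E(\xi,\xi')=\int_{\Omega_\infty}(\nabla\xi\cdot\nabla\xi'-bW\xi\xi')\,dy
\]
is nonnegative. Since $W$ is bounded, it is nonnegative on all of $H^1_0(\Omega_\infty)$.

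For every convex, nondecreasing, Lipschitz function $\Phi$ we have
\begin{equation}\label{kato}
-\Delta\Phi(v)\le b\,\Phi'(v)z\qquad\text{weakly in }\Omega_\infty.
\end{equation}
This is clear for smooth $\Phi$. In general, we mollify $\Phi$ using only its values to the left of each point, which does not increase $\Phi'$. In particular, $-\Delta z\le bWz$.

The tangent line to $\phi$ at $s$ lies below $\phi$. Comparing areas gives $\phi(s)^2\le2\phi'(s)$, that is, $z^2\le2W$. We claim that
\begin{equation}\label{growth}
\int_{\Omega_\infty\cap B_R}z^2\,dy\le CR^{n-1}\le CR^2\qquad\text{for }R\ge2.
\end{equation}
Indeed, let $\vartheta=\min\{1,\dist(\cdot,\partial\Omega_\infty)\}$, with $\vartheta\equiv1$ if $\Omega_\infty=\R^n$. Testing with $\vartheta$ times a standard cut-off at scale $R$, we get $\int_{\Omega_\infty\cap B_R}W\vartheta^2\le CR^{n-1}$. The set $\{\vartheta<1\}\cap B_R$ has measure at most $CR^{n-1}$, and $z\le1$. This proves \eqref{growth}.

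Let $\eta_R$ equal $1$ in $B_R$, $2-\log|y|/\log R$ in $B_{R^2}\setminus B_R$, and $0$ elsewhere. Multiplying $-\Delta z\le bWz$ by $z\eta_R^2\in H^1_0(\Omega_\infty)$, and using \eqref{growth} on dyadic annuli, we obtain
\[
\mathcal E(z\eta_R,z\eta_R)\le\int_{\Omega_\infty}z^2|\nabla\eta_R|^2\,dy\le\frac C{\log R}.
\]
By the Cauchy--Schwarz inequality for $\mathcal E$, we have $\mathcal E(z\eta_R,\xi)\to0$ as $R\to\infty$ for each $\xi\in C^\infty_c(\Omega_\infty)$. Hence
\begin{equation}\label{equality}
-\Delta z=bWz\qquad\text{in }\Omega_\infty.
\end{equation}

Now fix $y_0\in\Omega_\infty$ and let $s_0=v(y_0)$. Let $\Phi$ agree with $\phi$ in $(-\infty,s_0]$, and continue it affinely with slope $\phi'(s_0)$. Then $\Phi\le\phi$ and $\Phi'\le\phi'$. By \eqref{kato} and \eqref{equality}, the nonnegative function $z-\Phi(v)$ is superharmonic. It vanishes at $y_0$, and hence identically. Evaluating at the origin gives $\Phi(0)=\phi(0)$, and thus $\phi'(s_0)=\phi'(0)$.

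Since $y_0$ is arbitrary, $W\equiv\phi'(0)\ge1/2$. But $\Omega_\infty$ contains arbitrarily large balls, so $\mathcal E$ takes negative values, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gelfand}]
The function $F/f$ is positive, and its derivative is $1-Ff'/f^2$. This derivative cannot be less than $-1$ on a half-line. We may thus choose $M_k\uparrow+\infty$ such that $F(M_k)f'(M_k)\le2f(M_k)^2$. We take
\[
\ell_k=\frac{F(M_k)}{f(M_k)}\le M_k,\qquad\text{so that}\qquad\eps_k=\frac{\sqrt{F(M_k)}}{f(M_k)}.
\]
Then $f_k'(0)\le2$, and $\eps_k^2\le M_k/f(M_k)\to0$ by \eqref{gelfand}. By Lemma~\ref{lem:gradient},
\[
|\nabla U_k|\le C,\qquad d_k\ge c\,\eps_k\frac{M_k}{\ell_k}\ge c\,\eps_k,\qquad\omega_k\le C\,\frac{\eps_k^{3-n}}{M_k}.
\]
Since $n\le3$, we have $\omega_k\to0$, and \eqref{conditions} holds. Moreover, $\int_{-R}^0f_k\le1+Rf(0)/f(M_k)$ for every $R>0$. Hence $\int_{-\infty}^0\phi\le1$.

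Testing \eqref{rescaled} with a fixed bump function near the origin shows that a spatial average of $U_k$ is uniformly Lipschitz in $\tau$. Together with $U_k(0,0)=0$ and the gradient bound, this makes $U_k$ locally uniformly bounded. By interior estimates, a subsequence converges locally uniformly in $\Omega_\infty\times\R$ to a solution of
\[
U_\tau-\Delta U=b\,\phi(U),\qquad U\le0=U(0,0),\qquad|\nabla U|\le C.
\]

Let $v=\sup_{\tau\in\R}U(\cdot,\tau)$. It is Lipschitz, $v\le0=v(0)$, and it satisfies \eqref{limitstable} by Proposition~\ref{prop:frozen}. Every time translate $w$ of $U$ satisfies $w_\tau-\Delta w\le b\,\phi(v)$, and so does the maximum of finitely many translates. Along a dense sequence of translations, these maxima increase to $v$. Hence $-\Delta v\le b\,\phi(v)$ weakly.

Finally, if $\Omega_\infty$ is a half-space, we pass to the limit in
\[
f_k(U_k(y,\tau))\le f(0)/f(M_k)+C\dist(y,\partial\Omega_k)
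\]
and find that $\phi(v)=0$ on $\partial\Omega_\infty$. We have contradicted Lemma~\ref{lem:liouville}.
\end{proof}

\section{Singular extremal solutions for discontinuous forcing}\label{sec:example}

We treat the two nonlinearities of Theorem~\ref{thm:example} together, setting
\[
\begin{array}{llll}
\Theta(w)=-\log w,&\beta=1,&c_0=1&\quad\text{if }f(u)=e^u,\\[3pt]
\Theta(w)=1-w^{1/(1+p)},&\beta=\frac p{1+p},&c_0=\frac1{1+p}&\quad\text{if }f(u)=(1-u)^{-p}.
\end{array}
\]
In both cases $n>2\beta$, $f(\Theta(w))=w^{-\beta}$, and $f'(\Theta(w))=\beta/(c_0w)$. For positive functions $w$, let
\[
\mathcal N_\beta[w]=\Delta w-w_t-\beta\,\frac{|\nabla w|^2}w.
\]
A direct computation gives, for every $\mu>0$,
\begin{equation}\label{identities}
(\partial_t-\Delta)\Theta(w)=c_0\,\mathcal N_\beta[w]\,f(\Theta(w)),\qquad(\partial_t-\Delta)w^{-\mu}=\mu w^{-\mu-1}\mathcal N_{\mu+1}[w].
\end{equation}

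We fix $\mu\in(\beta,n/2)$ and write $\rho=(|x|^2+t)^{1/2}$ for $t\ge0$. Let $P_t$ be the heat semigroup in $\R^n$. By scaling, $P_t|x|^{-\sigma}$ is comparable to $\rho^{-\sigma}$ whenever $0<\sigma<n$. Hence there is $C_0=C_0(n,\mu)$ such that
\begin{equation}\label{heat}
P_t|x|^{-2\mu}\le C_0\rho^{-2\mu}\qquad\text{and}\qquad\int_0^tP_{t-s}\big[\rho(\cdot,s)^{-2\mu-2}\big]\,ds\le C_0\rho^{-2\mu}.
\end{equation}
For the second bound, take $2\mu<\sigma<\min\{n,2\mu+2\}$, and use $\rho(\cdot,s)^{-2\mu-2}\le Cs^{\sigma/2-\mu-1}P_s|x|^{-\sigma}$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We construct a positive function $w$ on a period $[-t_0,t_1]$, vanishing only at $(0,0)$, and define $a=c_0\mathcal N_\beta[w]$. By \eqref{identities}, $U=\Theta(w)$ will be a singular solution of \eqref{problem} with $\lambda=1$. We write $V=af'(U)=\beta\mathcal N_\beta[w]/w$. The length $t_1$ is fixed by $t_1^\mu=8C_0$. The parameters $\gamma$, $\eps$, and $t_0$ will be chosen small, in this order.

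\smallskip
\emph{Step 1: after the singularity.} In $B_1\times(0,t_1]$, let $U$ solve
\[
U_t-\Delta U=\eps\rho^{-2\beta},\qquad U(\cdot,0)=\Theta(|x|^2),\qquad U=0\ \text{ on }\partial B_1.
\]
Since $\mathcal N_\beta[|x|^2+2nt]\le0$, the function $\Theta(|x|^2+2nt)$ is a subsolution. For $\gamma$ small, $\tilde w=|x|^2+\gamma t(1-|x|^2)$ satisfies
\[
\gamma\rho^2\le\tilde w\le\rho^2\qquad\text{and}\qquad\mathcal N_\beta[\tilde w]\ge2n-4\beta-\gamma(2nt_1+1)\ge n-2\beta.
\]
Hence $\Theta(\tilde w)$ is a supersolution if $\eps\le c_0(n-2\beta)$. By comparison, $U=\Theta(w)$ with
\[
\tilde w\le w\le\min\{1,2n\rho^2\}.
\]
Therefore $a=\eps(w/\rho^2)^\beta$ lies between two positive constants, and $V\le C\eps\rho^{-2}$ with $C$ independent of $\eps$. We fix $\eps$ so small that
\begin{equation}\label{smallV}
V\le\frac1{2C_0}\,\rho^{-2}\qquad\text{in }B_1\times(0,t_1].
\end{equation}

The function $w_1=w(\cdot,t_1)$ is positive and smooth in $\overline{B_1}$, and $|x|^2<w_1\le1$ in $B_1$. On $\partial B_1$ we have $w_t=0$, and thus
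\begin{equation}\label{boundarysign}
\Delta w_1-\beta|\nabla w_1|^2/w_1>0\qquad\text{on }\partial B_1.
\end{equation}

\smallskip
\emph{Step 2: before the singularity.} For $-t_0\le t\le0$, set
\[
w=\theta|x|^2+(1-\theta)w_1,\qquad\theta=1+t/t_0.
\]
Then $w$ extends to a continuous function of period $T=t_0+t_1$. Since $(s,\xi)\mapsto|\xi|^2/s$ is convex, $|\nabla w|^2/w$ is bounded independently of $t_0$, and
\[
\mathcal N_\beta[w]\ge\frac{w_1-|x|^2}{t_0}+\theta(2n-4\beta)+(1-\theta)\Big(\Delta w_1-\beta\frac{|\nabla w_1|^2}{w_1}\Big).
\]
By \eqref{boundarysign}, this is uniformly positive near $\partial B_1$. It is uniformly positive in the rest of $B_1$ if $t_0$ is small. Thus $a$ lies between two positive constants in the whole period.

There is a constant $C_1$, independent of $t_0$, such that
\[
\mu\mathcal N_{\mu+1}[w]-\beta\mathcal N_\beta[w]\ge(\mu-\beta)\frac{w_1-|x|^2}{t_0}-C_1.
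\]
For $t_0$ small, the right-hand side is nonnegative in $B_{1/2}$. Outside $B_{1/2}$ we have $w\ge1/4$. Hence, by \eqref{identities}, the function $\varphi=e^{4C_1(t+t_0)}w^{-\mu}$ satisfies
\begin{equation}\label{supersolution}
\varphi_t-\Delta\varphi\ge V\varphi\quad\text{in }B_1\times(-t_0,0),\qquad\varphi(\cdot,-t_0)\ge1,\qquad\varphi(\cdot,0)\le2|x|^{-2\mu},
\end{equation}
provided that also $e^{4C_1t_0}\le2$.

\smallskip
\emph{Step 3: there is no regular solution for $\lambda=1$.} Suppose that $u$ is one. Let $z=(U-u)_+$ and $m=\max z(\cdot,-t_0)=\max z(\cdot,t_1)$. By convexity, $a(f(U)-f(u))\le Vz$. The maximum principle and \eqref{supersolution} give $z\le m\varphi$ for $-t_0\le t<0$. Hence $z(\cdot,0)\le2m|x|^{-2\mu}$.

Since $z\le U\le\Theta(\gamma\rho^2)$ in $B_1\times(0,t_1]$, the supremum $Z$ of $\rho^{2\mu}z$ in this set is finite. The Dirichlet heat kernel is bounded by that of $\R^n$. Thus Duhamel's formula, \eqref{heat}, and \eqref{smallV} give
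\[
Z\le2C_0m+Z/2.
\]
It follows that $m\le Zt_1^{-\mu}\le4C_0t_1^{-\mu}m=m/2$. Hence $m=Z=0$, and $U\le u$ in $B_1\times(0,t_1]$. This is impossible, since $U$ tends to $s^*$ at $(0,0)$.

\smallskip
\emph{Step 4: there is a regular solution for every $\lambda<1$.} We use a concave truncation of $U$, as in \cite{BCMR}. The function $w_\lambda=\lambda w+1-\lambda$ satisfies $\mathcal N_\beta[w_\lambda]\ge\lambda\mathcal N_\beta[w]$. By \eqref{identities}, $\Theta(w_\lambda)$ is a supersolution of \eqref{problem} in each of the two time intervals. It is continuous and periodic, vanishes on $\partial B_1$, and is at most $\Theta(1-\lambda)<s^*$. Monotone iteration gives a regular solution.

\smallskip
Steps 3 and 4 show that $\lambda^*=1$. If $\sup_{\lambda<1}\max u_\lambda<s^*$, then $u^*$ would be a regular solution for $\lambda=1$, against Step 3.
\end{proof}

\appendix

\section{On the minimal branch and the adjoint problem}

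The facts collected here belong to the standard theory of periodic-parabolic problems \cite{Hess}. We prove them in the form used above. They only require $a$ and $g$ to be bounded and measurable, with $\inf a>0$ and $g\ge0$.

\subsection{The minimal branch}
Let $e^{s\Delta}$ be the Dirichlet heat semigroup in $\Omega$, and set
\[
\mathcal Gh(\cdot,t)=\int_0^\infty e^{s\Delta}h(\cdot,t-s)\,ds.
\]
This is the periodic solution of $w_t-\Delta w=h$ vanishing on $\partial\Omega$. The operator $\mathcal G$ preserves order and maps $L^\infty(Q)$ into $W^{2,1}_p(Q)$ for all $p<\infty$. Moreover, $\mathcal G1=\zeta$, the function in the proof of Lemma~\ref{lem:gradient}.

If \eqref{problem} has a nonnegative supersolution with maximum less than $s^*$, the iteration $w\mapsto\lambda\mathcal G(af(w)+g)$, started at $0$, increases to the smallest regular solution. A small multiple of $\zeta$ is a supersolution when $\lambda$ is small. A solution for a given $\lambda$ is a supersolution for all smaller parameters. Finally, let $\varphi_1>0$ be the first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\mu_1$. Testing \eqref{problem} with $\varphi_1$ and using $f(s)\ge cs$ shows that $\lambda$ is bounded. This gives $\lambda^*\in(0,+\infty)$ and the branch $u_\lambda$.

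\subsection{The adjoint problem}

\begin{proof}[Proof of Lemma~\ref{lem:adjoint}]
Let $V=\lambda af'(u_\lambda)$ and $\mathcal Kw=\mathcal G(Vw)$. Fix $\lambda'\in(\lambda,\lambda^*)$. By convexity, $z=u_{\lambda'}-u_\lambda\ge0$ satisfies $Lz\ge c'$ for some $c'>0$. Hence $z\ge\mathcal Kz+c'\zeta$. Since $z$ is bounded by a multiple of $\zeta$, we deduce that $\mathcal Kz\le\theta z$ for some $\theta<1$. Thus $\mathcal K^j\zeta\le\theta^jz/c'$ for all $j\ge0$.

Let $\mathcal G^*$ be the adjoint of $\mathcal G$. By duality, the $j$-th term of the series
\[
\psi_0=\sum_{j\ge0}(\mathcal G^*V)^j\mathcal G^*1
\]
has integral $\iint_Q\mathcal K^j\zeta$. The series therefore converges in $L^1(Q)$, to a positive solution of $\psi_0=\mathcal G^*(V\psi_0+1)$. As $V$ is bounded, a bootstrap gives $\psi_0\in W^{2,1}_p(Q)$ for all $p<\infty$. We let $\psi=c_\lambda\psi_0$, with $c_\lambda$ chosen so that $\iint_Q\psi=1$.

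The lower bound is a parabolic form of the uniform Hopf lemma in \cite{BrCa}. Let $h=-\psi_t-\Delta\psi\ge0$. Since $\zeta$, $\varphi_1$, and $d$ are comparable,
\[
1=\iint_Q\psi=\iint_Qh\zeta\le C\iint_Qh\varphi_1=C\mu_1\iint_Q\psi\varphi_1.
\]
Hence $\int_\Omega\psi(x,\bar t)\,d(x)\,dx\ge c$ for some $\bar t$. Given $t$, by periodicity we may assume that $\bar t-t\in[T,2T]$. For times in $[T,2T]$, the Dirichlet heat kernel is at least $c\,d(x)d(y)$; see \cite{Zhang}. Therefore
\[
\psi(\cdot,t)\ge e^{(\bar t-t)\Delta}\psi(\cdot,\bar t)\ge c\,d,
\]
with $c$ depending only on $\Omega$ and $T$.

To prove continuity, let $0<\lambda_1<\lambda_2\le\lambda$ and $w=u_{\lambda_2}-u_{\lambda_1}\ge0$. By convexity, and since $\lambda_2af'(u_{\lambda_2})\le V$, we have
\[
w\le\mathcal Kw+C_\lambda(\lambda_2-\lambda_1)\zeta,
\]
with $C_\lambda$ independent of $\lambda_1$ and $\lambda_2$. Iterating gives $w\le C_\lambda(\lambda_2-\lambda_1)\sum_{j\ge0}\mathcal K^j\zeta$, and this series converges uniformly.
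\end{proof}

\end{document}
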